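# The lower central series of a free associative algebra in characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_i$ be the lower central series of a free associative algebra $A$ over a field of characteristic zero, and let $M_i$ be the ideal generated by $L_i$. We describe every $L_i$ and $M_i$ by explicit linear conditions. We then compute the characters of all quotients $L_i/L_{i+1}$ and $M_i/M_{i+1}$, for any number of generators. This solves the Hilbert series problem that began with Feigin and Shoikhet. It also determines the cocharacters of the identity $[x_1,\dots,x_i]=0$ for every $i$.

## 1. Introduction

Let $\Bbbk$ be a field of characteristic zero, $X$ a vector space with basis $x_1,x_2,\dots$, and $A=T(X)$. Put
$$L_1=A,\quad L_{i+1}=[A,L_i],\quad M_i=AL_iA,\quad B_i=L_i/L_{i+1},\quad N_i=M_i/M_{i+1}.$$
These spaces are sums of polynomial functors of $X$. Their characters, denoted $\operatorname{ch}$, are series in the Schur functions $s_\lambda$. Specializing to $n$ variables gives the multigraded Hilbert series for $n$ generators.

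The space $B_1$ has a basis of cyclic words. The problem is to compute the remaining characters.

### Previous results

- Feigin and Shoikhet [FS] described $A/M_3$ and $B_2$ by differential forms and proved $L_3=L_2\cap M_3$.
- Arbesfeld and Jordan [AJ] determined $B_3$. With computer help they also found $B_i$ for $n=2$, $i\le7$ and for $n=3$, $i\le5$. Kerchev [Ke] computed similar tables for $N_i$.
- For arbitrary $n$, the character of $A/M_i$ was known for $i\le5$. The case $i=4$ is due to Volichenko (see also [EKM]), and $i=5$ to Stoyanova-Venkova. See the account in [H].
- For $n\le3$, the ideals $M_i$ are described by Pchelintsev's work [P].
- For general $i$ and $n$ there are bounds on the partitions that can occur [DE, AJ, BJ, Ke, H] and estimates of codimensions [G].

The survey [AE, §2.3] records that the Hilbert series of $B_i$ and $N_i$ for $i\ge3$ "are known only in a few special cases". I know of no later general solution.

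### New results

For a superspace $E$, give a Lie monomial of length $l$ the *weight* $l-1$. Let $F^wT(E)$ be the span of products of Lie monomials of total weight at least $w$. This is Kapranov's commutator filtration [Ka], formed with supercommutators.

Let $dX$ be an odd copy of $X$. Let $T=T(X\oplus dX)$, with the odd derivation $d$ given by $x\mapsto dx\mapsto0$. Define an algebra homomorphism and a filtration by
$$\Theta:A\to T,\quad \Theta(x)=x+dx,\qquad G^k=\Theta^{-1}(F^kT).$$
For $f\in G^k$, its *symbol* $\sigma_kf$ is the class of the even part of $\Theta f$ in $F^kT/F^{k+1}T$.

**Theorem A.** For every $k\ge0$,
$$M_{2k+1}=G^k\cap F^{2k}A,\qquad M_{2k+2}=G^k\cap F^{2k+1}A,$$
$$L_{2k+2}=\{f\in L_2\cap M_{2k+2}: d\sigma_kf=0\},\qquad L_{2k+3}=L_2\cap M_{2k+3}.$$

To state the character formulas, put $p=s_{(1)}$ and $h=\sum_{n\ge0}s_{(n)}$. Let $\gamma_k=\sum_\lambda g_{k\lambda}s_\lambda$ be the character of the weight $k$ part of $S(\mathrm{Lie}_{\ge2}X)$. Only partitions with $|\lambda|\le2k$ occur. Explicitly, in plethystic notation, with power sums $p_j$ and the Möbius function $\mathrm{mob}$,
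$$\sum_k\gamma_kt^k=h\Big[\sum_{l\ge2}\frac{t^{l-1}}{l}\sum_{j\mid l}\mathrm{mob}(j)\,p_j^{l/j}\Big].$$
For $k,m\ge0$ define
$$H_{k,m}=h\sum_\lambda g_{k\lambda}\sum_{\mu\subseteq\lambda}s_{\lambda'/\mu'}\;s_{\mu+(1^{\,m+2k-|\lambda|+|\mu|})},\qquad C_{k,m}=\sum_{j\ge0}(-1)^jH_{k,m+j}.$$
Here $\mu+(1^q)$ is $\mu$ with a new first column of length $q$. Finally, for any integer $k$ and suitable $w\geq 0$ (namely $w\ge 2k-1$), put
$$Q(k,w)=h\gamma_w-\sum_{0\le j<k}H_{j,\,2w-4j}.$$

**Theorem B.** For every $i\ge1$, the character of $A/M_i$ is
$$D_i=h\sum_{w=0}^{i-2}\gamma_w+\sum_{0\le j\le (i-3)/2}\ \sum_{e\ge i-1-2j}H_{j,2e}.$$
Hence $\operatorname{ch}N_i=D_{i+1}-D_i$. Moreover,
$$\operatorname{ch}B_{2k+1}=1-(1-p)D_{2k+1}\qquad(k\ge1),$$
$$\operatorname{ch}B_{2k+2}=1-(1-p)\sum_{w=0}^{2k}Q(w-k,w)+\sum_{e\ge2}C_{k,2e}-\sum_{j=0}^{k-1}C_{j,\,2(k+1-j)}\qquad(k\ge0).$$

All sums are finite in each degree.

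**Corollary C.** Let $i\ge3$ and $k=\lfloor(i-3)/2\rfloor$. The codimensions of the identity $[x_1,\dots,x_i]=0$ satisfy $c_n\sim 2^{\,n-k-1}n^{2k}/k!$.

### Method

Our method is related to the idea used by Deryabina and Krasilnikov [DK] to determine the torsion of $\mathbb Z\langle X\rangle/M_4$. They show that certain products of commutators are alternating modulo the relations, and then test them with the sign functional.

Both halves of this idea have analogues here at every level. The maps $\sigma_k$ are higher-order versions of the sign functional, and they detect elements outside $M_i$. Conversely, an obstruction to membership is shown to be alternating, and the sign functional then forces it to vanish (Lemma 3).

A related alternation argument for $B_3$ occurs in [AJ]. The map $\sigma_0$ is, up to normalization, that of [FS]. Formula (2) below is the Fedosov product used by Cuntz and Quillen [CQ].

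**Conventions.** A T-ideal is an ideal stable under all endomorphisms. By polarization, inclusions between polynomial functors can be checked on multilinear elements. Filtration terms with index $\le0$ are the whole algebra.

## 2. Symbols

By the Poincaré–Birkhoff–Witt theorem,
$$F^aF^b\subseteq F^{a+b},\qquad [F^a,F^b]\subseteq F^{a+b+1}\tag{1}$$
in $T(E)$, and $\operatorname{gr}_FT(E)=S(\mathrm{Lie}\,E)$ is the free Poisson superalgebra. It follows from (1) that even endomorphisms and superderivations preserve $F$.

Put $R=\operatorname{gr}_FT$, with bracket $\{\,,\}$. Its weight zero part is $\Omega=S(X)\otimes\Lambda(dX)$. An element of weight $k$ containing $j$ letters from $dX$ has *form degree* $j$ and *excess* $j-2k$. Excess is additive for products. The differential raises it by $1$, and the bracket lowers the sum of the excesses by $2$.

Let $\phi f$ be the even part of $\Theta f$. Induction on the length of a word gives
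$$\Theta f=\phi f+d\phi f,\qquad \phi(fg)=\phi f\,\phi g+d\phi f\,d\phi g.\tag{2}$$
Thus $G^k=\phi^{-1}(F^kT)$ and $\ker\sigma_k=G^{k+1}$. Write
$$I(k,w)=G^k\cap F^wA.$$

**Lemma 1.**

(a) Each $I(k,w)$ is a T-ideal.

(b) Let $f_i\in G^{k_i}$ have symbol $u_i$. Then $f_1f_2\in G^{k_1+k_2}$ and $[[f_1,f_2],f_3]\in G^{k_1+k_2+k_3+1}$. The corresponding symbols are
$$\sigma(f_1f_2)=u_1u_2+du_1\,du_2,\qquad \sigma[f_1,f_2]=2\,du_1\,du_2,$$
$$\sigma[[f_1,f_2],f_3]=2\{du_1\,du_2,u_3\}+2\,d\{u_1,u_2\}\,du_3.$$

(c) If $f\in I(k,w)$, all components of $\sigma_kf$ have even excess at least $2(w-2k)$.

(d) The standard polynomial $\mathrm{St}_n=\sum_\pi\operatorname{sgn}(\pi)x_{\pi(1)}\cdots x_{\pi(n)}$ is not in $G^1$.

(e) $S(X)\subseteq\sigma_0(A)$.

*Proof.* (a) Given an endomorphism $\alpha$ of $A$, define an even endomorphism $\tilde\alpha$ of $T$ by $x\mapsto\phi(\alpha x)$ and $dx\mapsto d\phi(\alpha x)$. Then $\Theta\alpha=\tilde\alpha\Theta$, and both $\alpha$ and $\tilde\alpha$ preserve $F$.

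(b) By (2),
$$\phi[f,g]=[\phi f,\phi g]+d\phi f\,d\phi g-d\phi g\,d\phi f,\qquad d\phi[f,g]=d[\phi f,\phi g].\tag{3}$$
All assertions follow from (1)–(3).

(c) Consider the property that, for every $j$, the component of $\phi f$ of form degree $2j$ lies in $F^{w-j}T$. Suppose $f$ and $g$ have it for $w$ and $w'$. By (1)–(3), $fg$ has it for $w+w'$, and $[f,g]$ has it for $w+w'+1$. So every $f\in F^wA$ has it. A component that survives in weight $k$ therefore has $j\ge w-k$.

(d) The image of $\Theta(\mathrm{St}_n)$ in $\Omega$ has top component $n!\,dx_1\cdots dx_n\ne0$.

(e) For $x\in X$ we have $\sigma_0(x^n)=x^n$, and such powers span $S(X)$. ∎

In particular,
$$[A,[A,I(k,w)]]\subseteq I(k+1,w+2),\quad L_{2k+1}\subseteq I(k,2k),\quad L_{2k+2}\subseteq I(k,2k+1).\tag{4}$$

## 3. Rotation and alternation

For a basis letter $z$, the cyclic derivative $\partial_z$ sends a word to the sum of $ba$ over its factorizations $azb$. It kills $L_2$.

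**Lemma 2.** If $f\in I(k,w)$ is multilinear and involves $z$, then
$$\partial_zf\in I(k,w),\qquad f-z\,\partial_zf\in[X,I(k-1,w-1)].$$

*Proof.* First work in $T(E)$ for any superspace $E$ with a homogeneous basis containing $z$. The part of $F^k$ of degree one in $z$ is spanned by elements
$$u\,[z,e_1,\dots,e_j]\,v,\qquad u\in F^a,\quad v\in F^b,\quad a+b+j\ge k.$$
Here the bracket is left-normed, and $u$, $v$ and the letters $e_i$ do not involve $z$. We need two facts.

(i) The signed rotation $azb\mapsto(-1)^{|a||zb|}ba$ preserves $F^k$. Indeed, it kills supercommutators, so it sends the displayed element to $\pm[e_1,[e_2,\dots,[e_j,vu]\dots]]$.

(ii) Let $D$ be the derivation that counts occurrences of some set of letters other than $z$. Put $D_z(azb)=D(a)zb$. Then $D_z$ maps $F^k$ into $F^{k-1}$. This follows from the identities
$$D_z(ucv)=D(u)cv+uD_z(c)v,\qquad D_z[c,e]=[D_zc,e]\pm D(e)c,$$
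where $c$ is the factor containing $z$.

Now write $f=\sum azb$. Let $f^{(i)}$ be the sum of the terms of $f$ in which $x_i$ precedes $z$. Taking $E=X$ gives $\partial_zf\in F^wA$ and $f^{(i)}\in F^{w-1}A$.

Since $F^kT$ is multigraded, it contains both
$$\sum\Theta(a)\,z\,\Theta(b)\quad\text{and}\quad\sum\Theta(a)\,dz\,\Theta(b).$$
Rotating an odd word produces no sign. So (i), applied to the odd part of the second sum and the letter $dz$, gives $\phi(\partial_zf)\in F^kT$. Applying (ii) to both sums, with $D$ counting $x_i$ and $dx_i$, gives $\Theta f^{(i)}\in F^{k-1}T$.

Thus $\partial_zf\in I(k,w)$ and $f^{(i)}\in I(k-1,w-1)$. Rotating one letter at a time gives
$$f-z\,\partial_zf=\sum_{x_i\ne z}[x_i,\partial_{x_i}f^{(i)}].$$
The first assertion, applied to each $f^{(i)}$, finishes the proof. ∎

There are two consequences:
$$L_2\cap I(k,w)\subseteq[X,I(k-1,w-1)],\tag{5}$$
$$I(k,w)=A\cdot\big(L_2\cap I(k,w)\big)\qquad(k\ge1).\tag{6}$$
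For (6), use induction on degree, noting that $G^1$ contains no nonzero constants.

**Lemma 3 (alternation).** If $I=I(k,w)$ with $k\ge1$, then $[I,A]=[I\cap L_2,A]$.

*Proof.* The space $W=[I\cap L_2,A]$ is stable under substitutions. So it suffices to prove $f=[g,x_n]\in W$ for $g\in I$ multilinear in $x_1,\dots,x_{n-1}$. We use induction on $n$; the case $n=1$ is trivial.

Fix $i<n$ and put $v=\partial_{x_i}g\in I$. Both $g-x_iv$ and $[v,x_n]$ lie in $I\cap L_2$. Hence, modulo $W$,
$$f+(i\ n)f\equiv[x_iv,x_n]+[vx_n,x_i]=[v,x_nx_i].$$
The last element lies in $W$ by induction and substitution.

The transpositions $(i\ n)$ generate $S_n$. Therefore $f$ is congruent modulo $W$ to $\frac1{n!}\sum_\pi\operatorname{sgn}(\pi)\,\pi f$. This is a multiple of $\mathrm{St}_n$ lying in $I\subseteq G^1$. It is zero by Lemma 1(d). ∎

## 4. The space of symbols

### 4.1. A linear algebra lemma

For $1\le i\le b$, let
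$$\kappa_i:X^{\otimes b}\otimes\Lambda^qX\to X^{\otimes(b-1)}\otimes\Lambda^{q+1}X$$
move the $i$-th tensor factor into the exterior product. Put $K_{b,q}=\bigcap_i\ker\kappa_i$. The sum $\bigoplus_qK_{b,q}$ is stable under $S_b$ and under multiplication by $\Lambda X$.

**Lemma 4.**

(a) For $q\ge b$, we have $K_{b,q}\cong\bigoplus_{\mu\vdash b}[\mu]\otimes S_{\mu+(1^q)}X$, where $[\mu]$ is the Specht module.

(b) For $q\ge b$, the space $K_{b,q}$ is spanned by the tensors $y_1\otimes\dots\otimes y_b\otimes(y_1\wedge\dots\wedge y_q)$ with $y_i\in X$.

(c) The complex $S(X)\otimes K_{b,\bullet}$ with differential $\sum_i\partial/\partial x_i\otimes(x_i\wedge\cdot)$ is exact at $S(X)\otimes K_{b,q}$ for $q>b$.

*Proof.* Tensor all multilinear components with the sign representation. This exact operation transposes partitions and interchanges symmetric and exterior powers. Evaluate the resulting functors on a space $Y$ of large finite dimension.

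On $\mathbb P=\operatorname{Proj}S(Y)$, put $\mathcal R=\ker(Y\otimes\mathcal O\to\mathcal O(1))=\Omega^1_{\mathbb P}(1)$. By left exactness of global sections, $K_{b,q}$ becomes $H^0(\mathcal R^{\otimes b}(q))$, with the $S_b$-action twisted by sign.

The Borel–Weil theorem [W, Ch. 4] gives $H^0(S_\nu\mathcal R(q))=S_{(q,\nu)}Y$ for $q\ge\nu_1$. Transposing proves (a).

The bundle $\mathcal R$ is $1$-regular in the sense of Castelnuovo and Mumford. Regularity is subadditive for tensor products of vector bundles on $\mathbb P$ [L, §1.8], so $\mathcal R^{\otimes b}$ is $b$-regular. Hence the module $V=\bigoplus_qH^0(\mathcal R^{\otimes b}(q))$ satisfies
$$\operatorname{Tor}^{S(Y)}_i(V,\Bbbk)_{i+q}=0\qquad(q>b)$$
by [E, Ch. 4]. This group is the Koszul homology at $\Lambda^iY\otimes V_q$. Transposing proves (c).

The tensors in (b) lie in $K_{b,q}$. All partitions in (a) have $q$ rows, so spanning can be tested with $\dim X=q$. In that case $K_{b,q}=X^{\otimes b}\otimes\Lambda^qX$. The tensors span this space because bases are Zariski dense in $X^q$. ∎

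### 4.2. The equation satisfied by symbols

Adjoin an odd free generator $r$ to the Poisson superalgebra $R$, obtaining $R'$. Let $\delta$ be the even Poisson derivation of $R'$ with
$$\delta x=r\,dx,\qquad \delta(dx)=\delta r=0.$$
Define
$$\mathcal H=\{u\in R:\delta u=r\,du\}.$$
The map $\delta-rd$ is a derivation for the supercommutative product, and it kills $\Omega$. So $\mathcal H$ is a subalgebra containing $\Omega$.

Let $\mathcal C$ be the unital Poisson subalgebra of $R$ generated by $dS(X)$. Both $d$ and $\delta$ kill its generators, and hence all of $\mathcal C$. Thus $S(X)\mathcal C\subseteq\mathcal H$.

The spaces $\mathcal H$ and $\mathcal C$ are graded by weight and excess. We write $\mathcal H_{k,m}$ and $\mathcal C_{k,m}$ for the parts of weight $k$ and excess $m$. A single subscript denotes excess.

**Lemma 5.** $\sigma_k(G^k)\subseteq\mathcal H$.

*Proof.* Define an even derivation of $T(X\oplus dX\oplus\Bbbk r)$ by
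$$\Delta x=r\,dx-dx\,r,\qquad \Delta(dx)=rx-xr,\qquad \Delta r=0.$$
It induces $2\delta$ on the associated graded algebra.

The identity $\Delta\Theta f=r\,\Theta f-\Theta f\,r$ holds for $f\in X$, and therefore for all $f\in A$. Its even part is $\Delta\phi f=r\,d\phi f-d\phi f\,r$. Taking classes of weight $k$ gives $2\delta\sigma_kf=2r\,d\sigma_kf$. ∎

**Proposition 6.** For $m\ge0$,
$$\mathcal H_m=S(X)\mathcal C_m,\qquad \operatorname{ch}\mathcal H_{k,m}=H_{k,m}.$$
For $m\ge1$ the following hold in each weight.

(a) $\mathcal C_m=d\mathcal H_{m-1}=\mathcal H_m\cap\ker d$, and $\operatorname{ch}\mathcal C_{k,m}=C_{k,m}$.

(b) $\mathcal H_m=\mathcal H_{m-1}\,dX$.

(c) The kernel of $\mathcal H_m\otimes X\to\mathcal H_{m+1}$, $u\otimes x\mapsto u\,dx$, is spanned by the elements $v\,dx\otimes x$ with $v\in\mathcal H_{m-1}$ and $x\in X$.

*Proof.* Write $R=\Omega\otimes\Gamma$, where $\Gamma=S(\mathrm{Lie}_{\ge2}(X\oplus dX))$. Consider the part of $\Gamma$ with $s$ Lie factors, $a$ letters from $dX$ and $b$ letters from $X$. It has weight $k=a+b-s$ and equals
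$$\Gamma_{s,a}(b)\otimes_{S_b}X^{\otimes b},$$
where $\Gamma_{s,a}(b)$ is the corresponding space multilinear in $b$ even letters. Put
$$\mathcal K=\bigoplus_{s,a,b,q}S(X)\otimes\big(\Gamma_{s,a}(b)\otimes_{S_b}K_{b,q}\big)\subseteq R.$$
A summand has excess $m=a+q-2k$. Since $s\le k$, we have $a+b\le2k$, and so
$$q\ge b+m.\tag{7}$$

Order the types $(s,b)$ by increasing $s$, and then by decreasing $b$. The *leading part* of an element is its first nonzero component. This defines a finite filtration in each weight. We claim that $\operatorname{gr}\mathcal H_m=\mathcal K_m$ for $m\ge0$.

Substituting a product $yz$ into one position of a Lie monomial $v$ of length at least two gives, by the Leibniz rule,
$$v(yz)=\pm y\,v(z)\pm v(y)\,z+\sum\pm v'(y)\,v''(z).\tag{8}$$
Here $v'$ and $v''$ have length at least two.

*Upper bound.* Modulo $rR'$, the map $\delta$ is $\Omega$-linear. By (8), it equals $\kappa$ plus terms that increase $s$. The operator $\kappa$ replaces one letter $x\in X$ of the $\Gamma$-factor by $r$ and multiplies by $dx$, summing over all such letters.

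Identify $S_b$-coinvariants with invariants. Up to a nonzero scalar, $\kappa$ is then the restriction of $1\otimes\kappa_1$ to the invariants. An invariant killed by $\kappa_1$ is killed by every $\kappa_i$. Hence $\ker\kappa=\mathcal K$. For $u\in\mathcal H$ we have $\delta u\in rR'$, so the leading part of $u$ lies in $\mathcal K$.

*Lower bound.* Let $m\ge0$. By (7) and Lemma 4(b), $\mathcal K_m$ is spanned by elements
$$c\,\gamma(y_1,\dots,y_b)\,dy_1\cdots dy_q,$$
where $c\in S(X)$ and $\gamma$ is a product of Lie monomials, with its even letters displayed. By (8), each nonzero such element is, up to sign, the leading part of
$$c\,\gamma(y_1dy_1,\dots,y_bdy_b)\,dy_{b+1}\cdots dy_q.$$
This lies in $S(X)\mathcal C_m$, because $y\,dy=d(y^2/2)$. This proves the claim and the equality $\mathcal H_m=S(X)\mathcal C_m$.

*Character.* We have
$$S_\lambda(X\oplus dX)\cong\bigoplus_\mu S_\mu X\otimes S_{\lambda'/\mu'}X.$$
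By Lemma 4(a), passing from $R$ to $\mathcal K$ replaces $S_\mu X\otimes\Lambda^qX$ by $S_{\mu+(1^q)}X$. Here $q=m+2k-|\lambda|+|\mu|$. The resulting character is $H_{k,m}$.

*Exactness.* We now know that $d\mathcal H_m\subseteq\mathcal C_{m+1}$ for $m\ge0$. On $\Gamma$, the differential preserves $s$ and lowers $b$. So $\operatorname{gr}d$ is the de Rham differential of the factor $\Omega$.

By (7) and Lemma 4(c), the associated graded complex is exact in excess $m\ge1$. Hence so is $(\mathcal H,d)$. This gives (a); the character formula follows from the exact sequences $0\to\mathcal C_m\to\mathcal H_m\to\mathcal C_{m+1}\to0$.

Multiplication by $dx$ preserves types. With $\mathcal K$ in place of $\mathcal H$, assertions (b) and (c) follow from exactness in Lemma 4(c) at $S^0X\otimes K_{b,q}$ and $S^1X\otimes K_{b,q}$, respectively. They pass to $\mathcal H$ because the filtration is finite. ∎

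## 5. Lifting symbols

**Proposition 7.** Let $e\ge1$ and $J=I(k,2k+e-1)$. Then
$$\mathcal C_{k,2e}\subseteq\sigma_k([A,J]),\qquad \mathcal H_{k,2e}\subseteq\sigma_k(A[A,J]).$$

*Proof.* Let $U$ be the smallest subspace of $R$ that contains $dS(X)$ and is closed under $(a,b,c)\mapsto\{ab,c\}$. It is graded by weight and lies in $\mathcal C_1$, so its elements are odd. Write $U^t$ for the span of products of $t$ elements of $U$. We first prove
$$\mathcal C_m=U^m\qquad(m\ge2).\tag{9}$$

For $a,b,c,u\in U$,
$$\{b,c\}au-\{a,c\}bu=\{ab,c\}u\in U^2.$$
Modulo $U^2$, the expression $\{b,c\}au$ is thus symmetric in $a,b$. It is also skew in $a,u$. A trilinear expression with these two symmetries vanishes. Hence $\{U,U\}U^2\subseteq U^2$. By the Leibniz rule, $\{U,U^t\}\subseteq U^{t-1}$ for $t\ge3$.

Next, if $v$ is a Lie monomial of length $l\ge2$ in elements of $U$, then
$$vU^t\subseteq U^{t+2-l}\qquad(t\ge l).\tag{10}$$
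The case $l=2$ was just proved. For $l>2$ we may assume $v=\{a,v'\}$ with $a\in U$. Then use induction and the identity $vu=\{a,v'u\}\pm v'\{a,u\}$ for $u\in U^t$.

The space $\mathcal C_m$ is spanned by products $v_1\cdots v_su$, where $u\in U^t$, the $v_i$ are Lie monomials of lengths $l_i\ge2$, and $t-\sum(l_i-2)=m$. For $m\ge2$ we can apply (10) to the factors one at a time. This proves (9).

By Lemma 1(b),
$$d\sigma[[f_1,f_2],f_3]=2\{d\sigma f_1\,d\sigma f_2,\ d\sigma f_3\}.$$
Together with Lemma 1(e), this shows inductively that each element of $U$ of weight $j$ equals $d\sigma_j\ell$ for some $\ell\in L_{2j+1}$.

Take $u_1,\dots,u_{2e}\in U$ of weights $j_i$ with sum $k$, and choose such elements $\ell_i$. Put
$$g=\ell_2[\ell_3,\ell_4]\cdots[\ell_{2e-1},\ell_{2e}]\in I\big(k-j_1,\ 2(k-j_1)+e-1\big).$$
Then $\sigma_k[\ell_1,g]=2^eu_1\cdots u_{2e}$. By the Jacobi identity, $[\ell_1,g]$ is a linear combination of elements $\operatorname{ad}a_0\cdots\operatorname{ad}a_{2j_1}(g)$ with $a_i\in A$. These lie in $[A,J]$ by (4).

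With (9), this proves the first inclusion. The second follows from $\mathcal H_{2e}=S(X)\mathcal C_{2e}$ and Lemma 1(b),(e). ∎

**Corollary 8.** For $k\ge0$ and $w\ge2k+1$, the map $\sigma_k$ gives exact sequences
$$0\to I(k+1,w)\to I(k,w)\to\bigoplus_{e\ge w-2k}\mathcal H_{k,2e}\to0,\tag{11}$$
$$0\to L_2\cap I(k+1,w)\to[A,I(k,w-1)]\to\bigoplus_{e\ge w-2k}\mathcal C_{k,2e}\to0.\tag{12}$$

*Proof.* The images lie in the stated spaces by Lemmas 1 and 5 and Proposition 6(a). Surjectivity is Proposition 7. The kernel in (11) is immediate, and the kernel in (12) is given by (5). ∎

## 6. Proof of Theorem A

We use induction on $k$, with the hypothesis
$$M_{2k+1}=I(k,2k),\qquad L_{2k+2}=[A,I(k,2k)].\tag{$*_k$}$$
It is trivial for $k=0$. Assume $(*_k)$.

**Step 1: the even terms.** By (12) with $w=2k+1$,
$$L_2\cap I(k+1,2k+1)\subseteq L_{2k+2},\qquad \sigma_k(L_{2k+2})=\bigoplus_{e\ge1}\mathcal C_{k,2e}.\tag{13}$$
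Then (6) gives $I(k+1,2k+1)\subseteq M_{2k+2}$. By Proposition 7, $M_{2k+2}$ also maps onto $\bigoplus_{e\ge1}\mathcal H_{k,2e}$. So (4) and (11) give
$$M_{2k+2}=I(k,2k+1).$$

Suppose $f\in L_2\cap M_{2k+2}$ and $d\sigma_kf=0$. By Proposition 6(a) and (13), some element of $L_{2k+2}$ has the same symbol. The difference lies in $L_2\cap I(k+1,2k+1)$, so $f\in L_{2k+2}$. The converse follows from (13). This proves the description of $L_{2k+2}$.

**Step 2: $L_{2k+3}=L_2\cap I(k+1,2k+2)$.** The inclusion $\subseteq$ is (4).

Lemma 3 and (13) give
$$[I(k+1,2k+1),A]\subseteq L_{2k+3}.$$
By (11), there is therefore a well-defined linear map
$$\Psi:\bigoplus_{e\ge1}\mathcal H_{k,2e}\otimes X\to A/L_{2k+3},\qquad \Psi(\sigma_kg\otimes x)=[g,x],$$
where $g\in I(k,2k+1)$.

Let $c\in\mathcal C_{k,2e}$ with $e\geq1$, and choose $\ell\in L_{2k+2}$ with symbol $c$. For $x\in X$, the element $x\ell+\ell x$ has symbol $2xc$, and $[x\ell+\ell x,x]=[\ell,x^2]$. Hence
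$$\Psi(c\otimes x)=\Psi(xc\otimes x)=0.\tag{14}$$

Now let $f\in L_2\cap I(k+1,2k+2)$. By (5), $f=\sum[f_i,x_i]$ with $f_i\in I(k,2k+1)$. Fix an even $m\ge2$, and let $u_i$ be the component of $\sigma_kf_i$ of excess $m$. It suffices to show that $\Psi(\sum u_i\otimes x_i)=0$.

Since $\sigma_kf=0$, Lemma 1(b) gives $\sum du_i\,dx_i=0$. Thus $\sum u_i\,dx_i$ is closed. By Proposition 6(a),(b), there are $v_i\in\mathcal H_{k,m-1}$ with
$$\sum u_i\,dx_i=d\Big(\sum v_i\,dx_i\Big)=\sum dv_i\,dx_i.$$
By (14), $\Psi(dv_i\otimes x_i)=0$.

By Proposition 6(c), $\sum(u_i-dv_i)\otimes x_i$ is a sum of elements $v\,dx\otimes x$ with $v\in\mathcal H_{k,m-1}$. Since $v$ is odd,
$$v\,dx=x\,dv-d(xv).$$
Both $dv$ and $d(xv)$ lie in $\mathcal C_{k,m}$. So (14) gives $\Psi(v\,dx\otimes x)=0$. Therefore $f\in L_{2k+3}$.

**Step 3: closing the induction.** Step 2 and (6) give $M_{2k+3}=I(k+1,2k+2)$. Hence $L_{2k+3}=L_2\cap M_{2k+3}$. Finally, Lemma 3 gives
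$$[A,I(k+1,2k+2)]=[A,L_{2k+3}]=L_{2k+4}.$$
This is $(*_{k+1})$, and Theorem A is proved. ∎

## 7. Proofs of Theorem B and Corollary C

**The ideals.** Put $\iota(k,w)=\operatorname{ch}I(k,w)$. By the Poincaré–Birkhoff–Witt theorem, $\operatorname{ch}(F^wA/F^{w+1}A)=h\gamma_w$. Repeated use of (11) gives, for $w\ge\max(0,2k-1)$,
$$\iota(k,w)=h\sum_{v\ge w}\gamma_v-\sum_{0\le j<k}\ \sum_{e\ge w-2j}H_{j,2e}.$$
With Theorem A, this is the formula for $D_i$. It also shows that $\iota(k,w)-\iota(k,w+1)=Q(k,w)$.

**Cyclic words.** For $I=I(k,w)$, let $\bar I$ be its image in $A/(L_2+\Bbbk)$, and put $\bar\iota(k,w)=\operatorname{ch}\bar I$. There is an exact sequence
$$0\to\bar I\to X\otimes I\to[A,I]\to0.\tag{15}$$
The maps are $f\mapsto\sum x_i\otimes\partial_{x_i}f$ and $x\otimes g\mapsto[x,g]$. The first lands in $X\otimes I$ by Lemma 2 and polarization. The second is onto because $[ab,g]=[a,bg]+[b,ga]$.

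To check the rest, identify $X\otimes A$ with the positive degree part of $A$. The first map is then the sum of all rotations, which is injective on cyclic words. The second is the identity minus rotation, so the composite is zero. An element $\sum x_i\otimes g_i$ of degree $n$ in its kernel is the image of $\frac1n\sum x_ig_i\in I$. This proves (15).

**Odd quotients.** Let $k\ge1$. Theorem A, $(*_k)$ and (15) give
$$\operatorname{ch}L_{2k+1}=\iota(k,2k)-\bar\iota(k,2k),\qquad \operatorname{ch}L_{2k+2}=p\,\iota(k,2k)-\bar\iota(k,2k).$$
Hence
$$\operatorname{ch}B_{2k+1}=(1-p)\operatorname{ch}M_{2k+1}.$$
Since $\operatorname{ch}A=(1-p)^{-1}$, this is the stated formula.

**Even quotients.** Set $C_{j,m}=0$ for $j<0$. For $w\ge\max(0,2j)$, comparing (15) with (12) gives
$$p\,\iota(j,w)-\bar\iota(j,w)=\iota(j+1,w+1)-\bar\iota(j+1,w+1)+\sum_{e>w-2j}C_{j,2e}.\tag{16}$$
For $j<0$, replace (12) by the equality $[A,F^wA]=L_2\cap F^{w+1}A$, which follows from (5).

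Put $Z(j,w)=(\iota-\bar\iota)(j,w)-(\iota-\bar\iota)(j,w+1)$. Subtracting (16) for $w+1$ from (16) for $w$ yields
$$Z(j+1,w+1)=Z(j,w)-(1-p)Q(j,w)-C_{j,\,2(w+1-2j)}.$$
Since $L_2\subseteq F^1A$, we have $Z(-k,0)=1$, the contribution of the constants. Apply the recursion with $j=w-k$ for $w=0,\dots,2k$. We obtain
$$Z(k+1,2k+1)=1-(1-p)\sum_{w=0}^{2k}Q(w-k,w)-\sum_{j=0}^kC_{j,\,2(k+1-j)}.$$
By Theorem A, the left side is the character of $(L_2\cap I(k+1,2k+1))/L_{2k+3}$. By (12), adding $\sum_{e\ge1}C_{k,2e}$ gives $\operatorname{ch}B_{2k+2}$. This proves Theorem B. ∎

**Proof of Corollary C.** Let $\pi_n$ be the dimension of the multilinear degree $n$ part of $D_i/h$. Then $c_n=\sum_l\binom nl\pi_l$.

If $k=0$, then for large $n$ the number $\pi_n$ is $1$ for even $n$ and $0$ for odd $n$. So $c_n\sim2^{n-1}$.

Let $k\ge1$, and let $f^\nu$ denote the number of standard tableaux of shape $\nu$. For large $n$, a triple $(j,\lambda,\mu)$ in the formula for $D_i$ contributes to $\pi_n$ exactly when $|\mu|\equiv n\pmod2$. By the hook length formula, its contribution is asymptotic to
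$$g_{j\lambda}\,\frac{f^{\lambda/\mu}f^\mu}{(|\lambda|-|\mu|)!\,|\mu|!}\;n^{|\lambda|}.$$

The dominant terms have $j=k$ and $|\lambda|=2k$. They come from $S^k(\Lambda^2X)$, whose multilinear dimension is $(2k)!/(2^kk!)$. Also $\sum_{|\mu|=b}f^{\lambda/\mu}f^\mu=f^\lambda$. Summing over $b$ of one parity gives
$$\pi_n\sim2^{k-1}n^{2k}/k!.$$
The result follows from $\sum_l\binom nl l^{2k}\sim2^n(n/2)^{2k}$. ∎

## 8. Examples and checks

The first two series $H_{k,m}$ are
$$H_{0,m}=h\,s_{(1^m)},\qquad H_{1,m}=h\big(s_{(2)}s_{(1^m)}+s_{(1)}s_{(2,1^m)}+s_{(2,2,1^m)}\big).$$

**The third and fourth quotients.** Theorem B gives $\operatorname{ch}B_3=h\sum_{e\ge1}s_{(2,1^{2e-1})}$, in agreement with [AJ]. For any number of generators, the next case is
$$\operatorname{ch}B_4=h\Big(s_{(3,2)}+\sum_{e\ge1}\big(s_{(3,1^{2e-1})}+s_{(2,1^{2e})}+s_{(2,2,1^{2e-1})}\big)\Big).$$

**At most three generators.** For $n\le3$, all $H_{k,m}$ with $m\ge4$ specialize to zero. So $M_i=F^{i-1}A$ (compare [P]), and
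$$\operatorname{ch}B_i=1-(1-p)\,h\sum_{w\le i-2}\gamma_w\qquad(i\ge2).$$
For $B_5$ with $n=2$ and $n=3$, this gives the Hilbert series
$$\frac{6t^5+3t^6+2t^7}{(1-t)^2},\qquad \frac{48t^5+62t^6+30t^7}{(1-t)^3}.$$
Both agree with the computer-assisted decompositions in [AJ].

**The identity of length six.** For $[x_1,\dots,x_6]=0$, the proper codimensions $\pi_0,\dots,\pi_8$ are
$$1,\ 0,\ 1,\ 2,\ 9,\ 44,\ 145,\ 210,\ 133.$$
For $n\ge9$, we have $\pi_n=n(n-2)$ when $n$ is odd and $\pi_n=(n-1)^2$ when $n$ is even.
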